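\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}{\mathrm{Stab}}
\newcommand{\Modf}{{}_{B}\mathbf{Mod}^{\mathrm{f}}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[de]{Theorem}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{pro}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
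\newtheorem{ex}[de]{Example}

\title[Picard groups of motivic Steenrod subalgebras]{The Picard groups of the finite motivic Steenrod subalgebras over a base scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable Picard group of every finite sub-Hopf algebra of the mod $2$ motivic Steenrod algebra, over every connected quasi-compact and quasi-separated scheme on which $2$ is invertible. Its rank is $3$, except for the subalgebras of rank two, where it is $2$, and for $\A(1)$, where it is $4$. Its torsion subgroup consists of the modules of rank one. For $\A(n)$ over a smooth variety, we compute the torsion in terms of the mod $2$ Chow ring. Over a field there is no torsion, so $\Pic(\A(n))$ is $\Z^3$ for all $n\geq 2$. The same holds $C_2$-equivariantly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The known Picard groups}

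A module over a finite Hopf algebra is stably invertible if it has a tensor inverse once projective summands are discarded. Such modules form the Picard group of the Hopf algebra. Shifts and algebraic loops of the unit are always invertible, and the problem is to find out what else is.

For the subalgebras $\A(n)^{\cl}$ of the classical mod $2$ Steenrod algebra, the answer is known. Adams and Priddy proved that $\Pic(\A(1)^{\cl})$ is $\Z^2\oplus\Z/2$, with the joker as the element of order two \cite{AP76}. The group $\Pic(\A(n)^{\cl})$ is $\Z^2$ for $n=2$ by Bhattacharya and Ricka \cite{BR17}, and for all $n\geq 2$ by Pan and Yan \cite{PY22}.

Gheorghe, Isaksen, and Ricka took up the motivic problem and showed that $\Pic(\A(1))$ is $\Z^4$ over $\C$ \cite{GIR18}. Gao and Li obtained the same answer over $\R$ \cite{GL23}. They also expressed the expectation that the classical results for higher $\A(n)$ have analogues over $\C$ and $\R$. As they point out, the Hopf algebra that controls this question is $\A(n)/(\rho,\tau)$, which differs from $\A(n)^{\cl}$.

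\subsection{All subalgebras over all bases}

In this article, both the subalgebra and the base vary. Let $S$ be a connected quasi-compact and quasi-separated scheme on which $2$ is invertible, and let $\M_S$ be its mod $2$ motivic cohomology ring. Let $B\neq\M_S$ be a finite sub-Hopf algebra of the motivic Steenrod algebra over $S$; by this we mean the dual of a finite free quotient of the dual Steenrod algebra. Our main result, Theorem \ref{thm:main}, says that
\[
\Pic(B)\cong\Thom(B)\oplus
\begin{cases}
\Z^2 & \text{if $B$ has rank $2$ over $\M_S$},\\
\Z^4 & \text{if $B=\A(1)$},\\
\Z^3 & \text{in all other cases}.
\end{cases}
\]
The free part is generated by the two shifts, the algebraic loop, and, for $\A(1)$ only, the joker. The summand $\Thom(B)$ is the torsion subgroup. It consists of the $B$-modules that are $\M_S$-free on one generator of bidegree $(0,0)$, which we call Thom modules.

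Over a field, $\Thom(B)$ vanishes. Thus $\Pic(\A(1))\cong\Z^4$, and $\Pic(\A(n))\cong\Z^3$ for $n\geq2$, over every field of characteristic different from $2$. In particular, the expectation of Gao and Li is correct.

Over a smooth variety, the Picard group detects algebraic cycles. We prove that
\[
\Thom(\A(n))\cong\Hom_{\mathcal K}(C(n),\Ch^*(S)).
\]
Here $\Ch^*(S)$ is the mod $2$ Chow ring, $\mathcal K$ is the category of unstable algebras over the classical Steenrod algebra, and $C(n)$ is the unstable algebra generated by the universal Chern classes $c_1,c_2,c_4,\dots,c_{2^{n-1}}$. For instance, $\Pic(\A(1))\cong\Z^4\oplus\Pic(S)/2$. For $n\geq3$, there can be Thom modules that do not come from virtual vector bundles.

The proof has three steps. First, we pass to the quotient $\ov B$ of $B$ by the maximal ideal of $\M_S$. This strategy comes from \cite{GIR18}, and it was adapted to Hopf algebroids in \cite{GL23}. Over a general base it loses information, namely the Thom modules.

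Second, we show that a finite connected Hopf algebra with two independent central square-zero primitives has no exotic invertible modules. We borrow a device from the theory of endotrivial modules \cite{CT00}, \cite[Section 4]{CN11}: for a central element $z$, one proves that $zM$ is free over the quotient by $z$. Reduction to proper sub-Hopf algebras is also the method of \cite{PY22}.

The second step does not apply to $\ov{\A(n)}$, whose only central primitive is $Q_n$. The third step deals with this. In contrast to the classical situation, the Bockstein can be removed from $\ov B$, leaving a sub-Hopf algebra of index two that does have two central primitives. Because the Bockstein is the only operation of weight zero, a weight argument allows us to put it back.

We do not treat odd primes, or bases with points of characteristic $2$. When $S$ is not smooth over a field, or $B$ is not one of the $\A(n)$, our general description of $\Thom(B)$ is as the group of grouplike elements in the dual of $B$.

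\section{Stable module theory over a local base}

\subsection{Finite Hopf algebras}

All objects are bigraded and of characteristic $2$. An element of bidegree $(s,w)$ has topological degree $s$, weight $w$, and Chow degree $s-2w$. Coefficient rings, operations, and modules are graded cohomologically, while dual Steenrod algebras are graded homologically. A Hopf algebra over $\F$ is \emph{connected} if its augmentation ideal lies in positive topological degrees.

\begin{de}\label{de:finite}
Let $(R,\Gamma)$ be a commutative Hopf algebroid such that:
\begin{enumerate}
\item $R^{0,0}=\F$, and the sum $\m$ of the other homogeneous components of $R$ is an invariant ideal;
\item $\Gamma$ is finitely generated and free as a left $R$-module;
\item the Hopf algebra $\ov\Gamma=\Gamma/\m\Gamma$ is connected and different from $\F$.
\end{enumerate}
We then call $B=\Hom_R(\Gamma,R)$ a \emph{finite Hopf algebra over $R$}.
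\end{de}

As is usual in the motivic setting, $R$ need not be central in $B$. The quotient $\ov B=B/\m B$ is the cocommutative Hopf algebra dual to $\ov\Gamma$. It is local and self-injective, and its socle is spanned by its class of top degree. The number of free summands in a $\ov B$-module is the rank of the action of this top class.

The ring $R$ is graded local, so Nakayama's lemma applies. Finitely generated projective $R$-modules are free. A map between two of them is an isomorphism (respectively, a split injection) if it is an isomorphism (respectively, an injection) modulo $\m$.

\subsection{The motivic Steenrod algebra}\label{subsec:steenrod}

Throughout, $S$ is a nonempty connected quasi-compact and quasi-separated $\Z[1/2]$-scheme. Let $\M_S=H^{*,*}(S;\F)$ be the motivic cohomology represented by Spitzweck's spectrum \cite{Spi18}. This spectrum is the zeroth slice of the sphere, so $\M_S$ vanishes in negative weights, and $\M_S^{0,0}=\F$ \cite[Sections 1.1 and 1.2]{BEM25}. There are classes $\tau\in\M_S^{0,1}$ and $\rho\in\M_S^{1,1}$.

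The dual Steenrod algebra is the Hopf algebroid
\[
\A_*=\M_S[\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_i^2+\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}),
\]
where $\tau_i$ has bidegree $(2^{i+1}-1,2^i-1)$ and $\xi_i$ has bidegree $(2^{i+1}-2,2^i-1)$. We have $\eta_R(\rho)=\rho$, $\eta_R(\tau)=\tau+\rho\tau_0$, and, with $\xi_0=1$,
\begin{equation}\label{eq:coproduct}
\Delta\xi_n=\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i,\qquad
\Delta\tau_n=\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\tau_i.
\end{equation}
All of this is natural in $S$. See \cite{Voe03} and \cite[Theorem 5.6]{HKO17} for fields, and \cite{Spi18} and \cite[Theorem D.9]{BEH22} in general.

\begin{de}
A \emph{finite sub-Hopf algebra of the Steenrod algebra over $S$} is the $\M_S$-dual $B$ of a quotient Hopf algebroid $(\M_S,\Gamma)$ of $(\M_S,\A_*)$ such that $\Gamma$ is $\M_S$-free of finite rank greater than $1$.
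\end{de}

Such a $B$ satisfies Definition \ref{de:finite}. Indeed, a geometric point of $S$ gives a map $\M_S\to\F[\tau]$ with $\rho\mapsto0$, and $\m$ is the kernel of the composite $\M_S\to\F[\tau]\to\F$. Both maps extend to maps of Hopf algebroids, so $\m$ is invariant.

\begin{ex}
The algebra $\A(n)$ is dual to
\[
\A(n)_*=\A_*/(\xi_1^{2^n},\xi_2^{2^{n-1}},\dots,\xi_n^2,\xi_{n+1},\xi_{n+2},\dots,\tau_{n+1},\tau_{n+2},\dots).
\]
Over $\C$, every classical finite sub-Hopf algebra other than $\F$ has a motivic analogue, and these are further examples.
\end{ex}

\subsection{The stable category}

Let $B$ be a finite Hopf algebra over $R$. Write $\Modf$ for the category of left $B$-modules that are finitely generated and free over $R$. These are the same as the $\Gamma$-comodules with that property. Hence $\Modf$ is symmetric monoidal under $\otimes_R$, and each object $M$ has a dual $DM=\Hom_R(M,R)$ \cite[Section 1.3]{Hov04}. The reduction $M\mapsto\ov M=M/\m M$ takes values in $\ov B$-modules. It preserves tensor products, duals, and short exact sequences.

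\begin{lemma}\label{lem:free}
An object $P$ of $\Modf$ is projective over $B$ if and only if $\ov P$ is free over $\ov B$. In that case, $DP$ and all $P\otimes M$ are projective, and every short exact sequence $0\to P\to M\to M'\to0$ in $\Modf$ splits.
\end{lemma}

\begin{proof}
If $P$ is projective, then $\ov P$ is projective over the local algebra $\ov B$, hence free. Conversely, lifting a basis of $\ov P$ gives a map from a free $B$-module to $P$. It is an isomorphism modulo $\m$, so it is an isomorphism.

The claims about $DP$ and $P\otimes M$ now follow from the same facts over $\ov B$. Finally, the dual of the given sequence splits because $DP$ is projective, and we dualize again.
\end{proof}

\begin{de}
The stable category $\st(B)$ is the quotient of $\Modf$ by the maps that factor through a projective module. It is symmetric monoidal by Lemma \ref{lem:free}. Its group of isomorphism classes of invertible objects is $\Pic(B)$. We write $\simeq$ for isomorphism in $\st(B)$.
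\end{de}

Over $\C$, this is the Picard group of \cite{GIR18}. The next term is borrowed from the classical setting \cite{Han85}.

\begin{de}
A \emph{Thom module} is a $B$-module that is $R$-free on one generator $u$ of bidegree $(0,0)$. Let $\Thom(B)$ be the group of isomorphism classes of Thom modules under tensor product.
\end{de}

The generator $u$ is unique because $R^{0,0}=\F$. Writing the coaction as $u\mapsto u\otimes g$, we obtain an isomorphism of groups
\begin{equation}\label{eq:grouplike}
\Thom(B)\cong\{g\in\Gamma_{0,0} : \Delta g=g\otimes g,\ \varepsilon(g)=1\}.
\end{equation}

\section{Quotients by the maximal ideal}

In this section, $B$ is any finite Hopf algebra over $R$. Reduction defines a homomorphism
\[
V:\Pic(B)\longrightarrow\Pic(\ov B).
\]

\begin{lemma}\label{lem:invertible}
An object $M$ of $\Modf$ is invertible if $\ov M$ is invertible.
\end{lemma}

\begin{proof}
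The evaluation $D\ov M\otimes\ov M\to\F$ is a surjective stable equivalence, so its kernel is free. Hence the evaluation $DM\otimes M\to R$ is surjective, and its kernel $P$ lies in $\Modf$ and has free reduction. Lemma \ref{lem:free} shows that $P$ is projective and that $DM\otimes M\cong R\oplus P$.
\end{proof}

For example, the kernel $\Omega$ of the map $B\to R$, $b\mapsto b\cdot1$, is invertible, since it reduces to the augmentation ideal of $\ov B$. We write $\Omega^c$ for its powers in $\Pic(B)$, and $\Sigma^{a,b}$ for the shift of bidegree.

The next proof follows the injectivity argument of \cite{GIR18}.

\begin{pro}\label{pro:exact}
There is an exact sequence
\[
0\longrightarrow\Thom(B)\longrightarrow\Pic(B)\stackrel{V}{\longrightarrow}\Pic(\ov B).
\]
\end{pro}

\begin{proof}
A Thom module $T$ reduces to $\F$. If a map $T\to R$ is a stable equivalence, then its reduction is nonzero, so the map is an isomorphism. Thus $\Thom(B)$ embeds in the kernel of $V$.

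Suppose that $\ov M\simeq\F$. By the Krull--Schmidt theorem, $\ov M\cong\F\oplus\ov F$ for a free $B$-module $F$. Lift the inclusion of $\ov F$ to a map $F\to M$. This map is split injective over $R$, and its cokernel is a Thom module $T$. Lemma \ref{lem:free} gives $M\cong T\oplus F$.
\end{proof}

When $R=\F[\tau]$, the algebras of Definition \ref{de:finite} are the nontrivial connected finite motivic Hopf algebras of \cite{GIR18}. Although we will not need it later, we record that $V$ is then surjective as well as injective.

\begin{pro}
If $R=\F[\tau]$, then $V$ is an isomorphism.
\end{pro}

\begin{proof}
The part of $\Gamma$ in topological degree $0$ is $R$. Therefore $\tau$ is central in $B$, and $\Thom(B)=0$.

Let $W$ be an invertible $\ov B$-module, and let $E=\End_{\F}(W)$. Suppose that $\varphi:B\to E[\tau]$ is an $R$-linear map of bidegree $(0,0)$ that lifts the action and is multiplicative modulo $\tau^n$. Such a map exists for $n=1$. Write
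\[
\varphi(ab)-\varphi(a)\varphi(b)\equiv\tau^n\gamma(a,b)\pmod{\tau^{n+1}}.
\]
Associativity makes $\gamma$ a Hochschild $2$-cocycle on $\ov B$ with values in $E$. Its class lies in the part of $\Ext^2_{\ov B}(W,W)\cong\Ext^2_{\ov B}(\F,\F)$ of internal topological degree $0$. This part vanishes because $\ov B$ is connected. So $\gamma$ is the coboundary of a homogeneous cochain $f$, and $\varphi+\tau^nf$ is multiplicative modulo $\tau^{n+1}$.

Since $B$ has a finite basis and $E$ is finite, weights force $\varphi$ to be multiplicative once $n$ is large. Then $\varphi(1)$ is an idempotent congruent to $1$ modulo $\tau$, so it is $1$. We obtain a $B$-module $W[\tau]$ that reduces to $W$, and Lemma \ref{lem:invertible} applies.
\end{proof}

\section{The Hopf algebras $\ov B$}

\subsection{Central primitives}

Let $k$ be an algebraic closure of $\F$. If $H$ is a finite connected cocommutative Hopf algebra over $\F$, then $H\otimes k$ is the group algebra $kG$ of an infinitesimal unipotent group scheme $G$. We use the following two facts about ungraded finite-dimensional $kG$-modules.

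\begin{thm}\label{thm:cited}
Let $G$ be an infinitesimal unipotent group scheme over $k$.
\begin{enumerate}
\item \textup{(\cite[Lemma 3.3]{CN11}, after Dade \cite{Dad78})} If $G$ is commutative, then every invertible module is stably equivalent to $\Omega^ck$ for some $c$.
\item \textup{(\cite[Proposition 7.6]{SFB97})} A module is projective if it is projective over every subgroup scheme that is isomorphic to a Frobenius kernel $\mathbb G_{a(r)}$ of the additive group.
\end{enumerate}
\end{thm}

We write $E(-)$ for an exterior algebra on primitive generators. Over $E(z_1,z_2)$, the representative of $\Omega^c$ without free summands has dimension $2|c|+1$.

\begin{pro}\label{pro:central}
Let $H$ be a finite connected cocommutative Hopf algebra over $\F$. Suppose that $H$ contains linearly independent homogeneous central primitives $z_1$ and $z_2$ with square zero. Then $(a,b,c)\mapsto\Sigma^{a,b}\Omega^c$ is an isomorphism $\Z^3\to\Pic(H)$.
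\end{pro}

\begin{proof}
Restriction to $E(z_1,z_2)$ shows that the map is injective.

For surjectivity, we first prove an ungraded claim. Let $G$ be an infinitesimal unipotent group scheme over $k$ with a central subgroup $Z=Z_1\times Z_2$, where $kZ_i=E(z_i)$. We claim that an invertible $kG$-module $M$ is stably trivial if it is stably trivial over $Z$. We argue by induction on the order of $G$, and we may assume that $M$ has no free summand. If $G$ is commutative, the claim follows from Theorem \ref{thm:cited}(1).

Suppose that $G$ is not commutative. Since $G$ embeds in $G/Z_1\times G/Z_2$, we may assume that $G/Z_1$ is not commutative. Let $G_0$ be a commutative subgroup of $G/Z_1$. Its product with the central subgroup $Z/Z_1$ is commutative, hence proper. The preimage $G'$ of this product is a proper subgroup of $G$ that contains $Z$. By induction, $M$ is the sum of $k$ and a free module over $kG'$. Now $z_1kG'\cong k(G'/Z_1)$, because $kG'$ is free over $E(z_1)$. It follows that $z_1M$ is free over $k(G'/Z_1)$, and so over $kG_0$.

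Theorem \ref{thm:cited}(2) now shows that $z_1M$ is free over $k(G/Z_1)=kG/(z_1)$. Let $t\in kG$ lift a generator of the socle of $kG/(z_1)$. Then $tz_1$ lies in the socle of $kG$, so it acts trivially on $M$. Thus $t$ annihilates the free module $z_1M$, and $z_1M=0$. Since $M$ is the sum of $k$ and a free module over $kZ$, it must be one-dimensional. This proves the claim.

Now let $M$ be an invertible $H$-module. By Theorem \ref{thm:cited}(1), after multiplying by a power of $\Omega$ we may assume that $M\otimes k$ is stably trivial over $Z$. The claim shows that $M\otimes k$ is the sum of $k$ and a free module. The rank of the top class of $H$ is unchanged by extending scalars and forgetting the grading. Therefore $M$ is the sum of a free module and a one-dimensional module, which is a shift of $\F$.
\end{proof}

\subsection{The primitives of $\ov B$}

For the rest of the article, $B$ is a finite sub-Hopf algebra of the Steenrod algebra over $S$, with dual $\Gamma$. Then $\ov\Gamma$ is a quotient of
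\[
\A_*/\m\A_*=\F[\xi_1,\xi_2,\dots,\tau_0,\tau_1,\dots]/(\tau_0^2,\tau_1^2,\dots).
\]
The primitives in the dual of this Hopf algebra have a basis consisting of $Q_i$, dual to $\tau_i$, and $P_l$, dual to $\xi_l$. They lie in distinct bidegrees. Hence $Q_i$ (respectively, $P_l$) belongs to $\ov B$ if and only if $\tau_i$ (respectively, $\xi_l$) is indecomposable in $\ov\Gamma$. Squares and commutators of primitives are primitive, so the bidegrees give $Q_i^2=P_l^2=[Q_i,Q_j]=0$.

Define finite sets
\[
I=\{i\geq0:\tau_i\neq0\text{ in }\ov\Gamma\},\qquad
L=\{l\geq1:\xi_l\neq0\text{ in }\ov\Gamma\}.
\]

\begin{lemma}\label{lem:IL}
\leavevmode
\begin{enumerate}
\item $\ov B$ contains $Q_i$ for $i\in I$, and $P_l$ for $l\in L$.
\item If $l\in L$, then $l-1\in I$.
\item If $l\in L$ and $0\in I$, then $l\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The part of $\ov\Gamma$ in Chow degree $0$ is a quotient Hopf algebra of $\F[\xi_1,\xi_2,\dots]$, which is the classical dual Steenrod algebra when graded by weight. Every such quotient is obtained by killing powers $\xi_l^{2^{h(l)}}$ of the generators \cite{AM74}. So each nonzero $\xi_l$ is indecomposable.

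Suppose that $Q_n\notin\ov B$. By Chow degree, $\tau_n=\sum a_i\tau_i$ in $\ov\Gamma$, where the sum runs over those $i$ with $Q_i\in\ov B$, and the $a_i$ are polynomials in the $\xi_l$. For such an $i$, the derivation $(Q_i\otimes1)\Delta$ of $\ov\Gamma$ kills each $\xi_l$ and sends $\tau_j$ to $\delta_{ij}$. Applying it gives $a_i=0$. Hence $n\notin I$.

(2) Base change to a geometric point does not change $\ov\Gamma$. We may therefore assume that $\Gamma$ is free over $\F[\tau]$ and that $\tau_{l-1}^2=\tau\xi_l$. If $\tau$ divides $\tau_{l-1}$, then $\tau^2$ divides $\tau\xi_l$, so $\tau$ divides $\xi_l$.

(3) Formula \eqref{eq:coproduct} gives $(P_l\otimes1)\Delta\tau_l=\tau_0$, which is nonzero.
\end{proof}

The element $\tau_0$ is primitive. Let $N\subseteq\ov B$ be the sub-Hopf algebra dual to $\ov\Gamma/(\tau_0)$. It contains the primitives of Lemma \ref{lem:IL}(1) other than $Q_0$, and its augmentation ideal $N^+$ lies in positive weights.

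\begin{lemma}\label{lem:N}
If $L$ is nonempty, then $N$ satisfies the hypothesis of Proposition \ref{pro:central}.
\end{lemma}

\begin{proof}
Let $l=\max L$ and $m=\max I$. Lemma \ref{lem:IL} shows that $m$ exists and is positive, so $P_l$ and $Q_m$ belong to $N$. A primitive $y$ is central in $N$ if the derivations $(y\otimes1)\Delta$ and $(1\otimes y)\Delta$ of $\ov\Gamma/(\tau_0)$ agree. It suffices to compare them on the $\xi_n$ with $n\leq l$ and the $\tau_n$ with $n\leq m$.

For $y=Q_m$, both send $\xi_n$ to $0$ and $\tau_n$ to $\delta_{nm}$. For $y=P_l$, both send $\xi_n$ to $\delta_{nl}$. They send $\tau_n$ to $\delta_{nl}\tau_0$ and to $0$ respectively, and these agree modulo $\tau_0$.
\end{proof}

\subsection{Margolis homology}

Write $H(M;Q_i)$ for the homology of a module $M$ with respect to the differential $Q_i$.

\begin{pro}\label{pro:bockstein}
Suppose that $0\in I$ and $N\neq\F$. Let $M$ be a finite $\ov B$-module such that $M\simeq\F$ over $N$, and such that $H(M;Q_0)$ is concentrated in weight $0$. Then $M\simeq\F$ over $\ov B$.
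\end{pro}

\begin{proof}
We may assume that $M$ has no free summand over $\ov B$. Over $N$, write $M=\F\oplus F$ with $F$ free. Let $t$ be the top class of $N$. Since $\ov\Gamma$ is free over its sub-Hopf algebra $E(\tau_0)$, the element $tQ_0$ lies in the top degree of $\ov B$. It therefore acts trivially on $M$.

Let $w$ be the lowest weight in $M$, and suppose that $w<0$. The operation $Q_0$ preserves weights and has no homology in weight $w$. So there is a homogeneous element $x$ of weight $w$ with $Q_0x\neq0$. The element $Q_0x$ lies in $F$ because $w\neq0$. It does not lie in $N^+F$ because $N^+$ raises weights. Since $F$ is free, $tQ_0x\neq0$, which is a contradiction.

Thus $M$ has no negative weights. The module $DM$ satisfies the same hypotheses, so $M$ has no positive weights either. A nonzero free $N$-module occupies more than one weight. Hence $F=0$.
\end{proof}

\subsection{The joker}

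Write $\alpha=\Sq^1$ and $\beta=\Sq^2$. They reduce to $Q_0$ and $P_1$ in $\ov{\A(1)}$, where $Q_1=\alpha\beta+\beta\alpha$. These three primitives generate $\ov{\A(1)}$, and it has the basis
\[
1,\quad\alpha,\quad\beta,\quad\alpha\beta,\quad\beta\alpha,\quad\alpha\beta\alpha,\quad\beta\alpha\beta,\quad\beta\alpha\beta\alpha=\alpha\beta\alpha\beta.
\]

Consider $\A(1)$ over $\M_{\R}=\F[\tau,\rho]$. By Nakayama's lemma, the same words form a basis, with either choice for the last one. Since $\alpha^2=0$, the left ideal generated by $\alpha\beta$ is spanned by $\alpha\beta$, $\beta\alpha\beta$, $\alpha\beta\alpha\beta$, and $\beta\alpha\beta\alpha\beta$. The last word has bidegree $(8,3)$. It vanishes because $\A(1)$ lies in bidegrees $(s,w)$ with $s-w\leq4$. So the quotient by this ideal is $\M_\R$-free of rank $5$.

\begin{de}
The \emph{joker} $J$ over $S$ is obtained from the $\R$-motivic module $\A(1)/\A(1)\Sq^1\Sq^2$ by base change along the map of Hopf algebroids $(\F[\tau,\rho],\A(1)_*)\to(\M_S,\A(1)_*)$.
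\end{de}

Over $\C$, this is a shift of the dual of the joker in \cite{GIR18}. The next lemma is obtained there from the known Picard group of the dihedral group of order $8$. We include a proof by the present methods.

\begin{lemma}\label{lem:joker}
The module $\ov J$ is invertible, and $(a,b,c,d)\mapsto\Sigma^{a,b}\Omega^c\ov J^{\,d}$ is an isomorphism $\Z^4\to\Pic(\ov{\A(1)})$.
\end{lemma}

\begin{proof}
Here $N=E(P_1,Q_1)$, and we set $E=E(Q_0,Q_1)$. The module $\ov J$ has the basis $1,\alpha,\beta,\beta\alpha,\alpha\beta\alpha$. Over $E$, it is the sum of a free module on $1$ and a trivial module on $\beta$. Over $N$, it is generated by $1$ and $\alpha$ with the single relation $Q_1\cdot1=P_1\cdot\alpha$, so it is a shift of $\Omega^{-2}$. The kernel of the evaluation map of $\ov J$ is therefore free over both $E$ and $N$.

The group scheme of $\ov{\A(1)}$ has height one. A subgroup $\mathbb G_{a(1)}$ over $k$ is generated by a primitive $xQ_0+yP_1+zQ_1$ whose square $xyQ_1$ vanishes, so it lies in $E\otimes k$ or in $N\otimes k$. By Theorem \ref{thm:cited}(2), the kernel of the evaluation map is free. Hence $\ov J$ is invertible.

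By Proposition \ref{pro:central}, an invertible module $M$ restricts to a shift of $\Omega^e$ over $E$ and to a shift of $\Omega^{e'}$ over $N$. Considering $\dim M$ modulo $4$ shows that $e\equiv e'\pmod 2$. The pairs $(e,e')$ for $\Omega$ and $\ov J$ are $(1,1)$ and $(0,-2)$, and these form a basis for the group of all such pairs.

It remains to show that $M$ is a shift of $\F$ if $e=e'=0$. After shifting, $M\simeq\F$ over $N$. Then $H(M;Q_1)$ lies in bidegree $(0,0)$, so $M\simeq\F$ over $E$ as well. Proposition \ref{pro:bockstein} now applies.
\end{proof}

\subsection{The Picard group of $\ov B$}

\begin{pro}\label{pro:fiber}
If $B$ has rank $2$, then $\Pic(\ov B)\cong\Z^2$ consists of the shifts of $\F$. If $B$ has larger rank and $B\neq\A(1)$, then $(a,b,c)\mapsto\Sigma^{a,b}\Omega^c$ is an isomorphism $\Z^3\to\Pic(\ov B)$.
\end{pro}

\begin{proof}
Let $E=E(Q_i:i\in I)\subseteq\ov B$. There are four cases.

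Suppose that $L$ is empty, so that $\ov B=E$. If $|I|=1$, then $B$ has rank $2$, and every $\ov B$-module is a sum of a free module and shifts of $\F$. If $|I|\geq2$, then Proposition \ref{pro:central} applies. In the remaining cases $L$ is nonempty, and $B$ has rank at least $4$ by Lemma \ref{lem:IL}.

Suppose that $0\notin I$. Then $\ov B=N$, and we use Lemma \ref{lem:N}.

Suppose that $0\in I$ and $|I|\geq3$. By Lemma \ref{lem:N}, it suffices to show that an invertible module $M$ with $M\simeq\F$ over $N$ is stably trivial. By Proposition \ref{pro:central}, $M\simeq\Sigma^{a,b}\Omega^c$ over $E$ for some $a$, $b$, and $c$. The algebras $E$ and $N$ share an exterior subalgebra on two generators, and restricting to it gives $a=b=c=0$. Thus $H(M;Q_0)$ lies in bidegree $(0,0)$, and Proposition \ref{pro:bockstein} applies.

Finally, suppose that $0\in I$ and $|I|\leq2$. We show that $B=\A(1)$. Lemma \ref{lem:IL} forces $I=\{0,1\}$ and $L=\{1\}$. The formula for $\Delta\tau_2$ gives $\xi_1^2\otimes\tau_1=0$, so $\xi_1^2=0$ in $\ov\Gamma$. Thus $\ov B\subseteq\ov{\A(1)}$, with equality because $\ov B$ contains $Q_0$ and $P_1$.

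It follows that $\Gamma$ has an $\M_S$-basis consisting of the square-free monomials in $\tau_0$, $\xi_1$, and $\tau_1$. These have weight at most $2$. Since $\M_S$ vanishes in negative cohomological weights, $\Gamma$ vanishes in homological weights above $2$. Hence $\tau_i=\xi_i=0$ in $\Gamma$ for $i\geq2$. The formula for $\Delta\tau_2$ now gives $\xi_1^2\otimes\tau_1=0$ in $\Gamma\otimes_{\M_S}\Gamma$, so $\xi_1^2=0$ in $\Gamma$. Therefore $\Gamma$ is a quotient of $\A(1)_*$ of the same rank, and $B=\A(1)$.
\end{proof}

\section{Thom modules}

\begin{lemma}\label{lem:torsion}
The group $\Thom(B)$ is annihilated by a power of $2$.
\end{lemma}

\begin{proof}
As in the previous proof, $\Gamma$ vanishes in large weights. So almost all of the $\tau_i$ and $\xi_i$ are zero in $\Gamma$, and those of positive weight are nilpotent. The relation for $\tau_0^2$ shows that $\tau_0$ is also nilpotent. Thus $\ker\varepsilon$ is a nilpotent ideal. By \eqref{eq:grouplike}, $\Thom(B)$ is a subgroup of $1+\ker\varepsilon$.
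\end{proof}

For the rest of this section, $S$ is smooth over a field. Then $\M_S^{s,w}=0$ for $s>2w$, and $\M_S^{2w,w}$ is the mod $2$ Chow group $\Ch^w(S)$. Letting the classical $\Sq^i$ act as the motivic $\Sq^{2i}$ makes $\Ch^*(S)$ an unstable algebra over the classical Steenrod algebra $\A^{\cl}$ \cite[Sections 9 and 10]{Voe03}.

\begin{lemma}\label{lem:chow}
Every element of $\Gamma_{0,0}$ is a polynomial in the $\xi_l$ with coefficients in $\Ch^*(S)$. If $\Ch^w(S)=0$ for all $w>0$, then $\Thom(B)=0$.
\end{lemma}

\begin{proof}
The coefficient of a monomial of bidegree $(s,w)$ lies in $\M_S^{s,w}$. If the monomial involves some $\tau_i$, then $s>2w$. Otherwise $s=2w$.
\end{proof}

Let $C=\F[c_1,c_2,\dots]$ be the ring of universal mod $2$ Chern classes, graded by codimension. As an unstable Hopf algebra, it is isomorphic to $H^*(BO;\F)$. Let $C(n)$ be the smallest subalgebra that contains $c_{2^j}$ for $0\leq j<n$ and is closed under Steenrod operations.

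We need a result of Pengelley and Williams about the module $QC$ of indecomposables. Let $F(m)$ be the free unstable $\A^{\cl}$-module on a class $\iota$ of degree $m$. Let $W_j$ be the quotient of $F(2^j-1)$ by the submodule generated by $\Sq^{2^i}\iota$ for $0\leq i\leq j-2$.

\begin{thm}[{\cite[Theorem 3.5 and its proof]{PW03}}]\label{thm:PW}
Let $X_j\subseteq QC$ be the $\A^{\cl}$-submodule generated by $c_1,c_2,c_4,\dots,c_{2^j}$, and let $X_{-1}=0$. Then $\Sigma\iota\mapsto c_{2^j}$ defines an isomorphism $\Sigma W_j\to X_j/X_{j-1}$.
\end{thm}

The comparison of indecomposables in the next proof is modeled on theirs.

\begin{pro}\label{pro:thom}
The algebra $C(n)$ is a sub-Hopf algebra of $C$, and there is an isomorphism of groups
\[
\Hom_{\mathcal K}(C(n),\Ch^*(S))\cong\Thom(\A(n)).
\]
It takes $f$ to the Thom module with $\Sq^{2^{j+1}}u=f(c_{2^j})u$ for $0\leq j<n$.
\end{pro}

\begin{proof}
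For $n=0$, both groups vanish by Lemma \ref{lem:chow}. Let $n\geq1$, and put $\Lambda=\A(n-1)^{\cl}$. The part of $\A(n)_*$ in Chow degree $0$ is
\[
\Ch^*(S)\otimes\F[\xi_1,\dots,\xi_n]/(\xi_1^{2^n},\dots,\xi_n^2),
\]
and the second factor is dual to $\Lambda$. By \eqref{eq:grouplike} and Lemma \ref{lem:chow}, a Thom module is the same as an action of $\Lambda$ on $\Ch^*(S)\cdot u$ that satisfies the Cartan formula. From here on, Steenrod squares are classical.

Such an action has the form $au=\theta(a)u$ for a degree-preserving linear map $\theta:\Lambda\to\Ch^*(S)$. The conditions on $\theta$ are
\begin{equation}\label{eq:cocycle}
\theta(1)=1,\qquad\theta(ab)=\sum a'(\theta(b))\,\theta(a''),
\end{equation}
where $\Delta a=\sum a'\otimes a''$. Let $U$ be the unstable algebra generated by symbols $\theta(a)$, linear in $a$, subject to \eqref{eq:cocycle}. Then
\[
\Thom(\A(n))\cong\Hom_{\mathcal K}(U,\Ch^*(S)).
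\]
Tensor product of actions makes $U$ a connected Hopf algebra. The action of $\Lambda$ on the universal Thom class in $H^*(MO;\F)$ defines a map $\psi:U\to C$ with $\psi(\theta(\Sq^{2^j}))=c_{2^j}$ for $j<n$. It is a map of Hopf algebras because Thom classes are multiplicative. We must show that $\psi$ is injective with image $C(n)$.

Put $u_j=\theta(\Sq^{2^j})$ for $0\leq j<n$. In the indecomposables $QU$, equation \eqref{eq:cocycle} becomes $\theta(ab)=a\theta(b)$ for $b$ of positive degree. So the $u_j$ generate $QU$ over $\A^{\cl}$. It follows that they generate $U$ as an unstable algebra, and that the image of $\psi$ is $C(n)$.

Let $Y_j\subseteq QU$ be the submodule generated by $u_0,\dots,u_j$, and let $Y_{-1}=0$. For $j\geq2$, the quotient $\A(j)^{\cl}\otimes_{\A(j-1)^{\cl}}\F$ vanishes in degrees strictly between $2^j$ and $3\cdot2^{j-1}$. Hence, for $i\leq j-2$, the element $\Sq^{2^i}\Sq^{2^j}$ lies in the left ideal of $\Lambda$ generated by the $\Sq^{2^l}$ with $l<j$. This gives $\Sq^{2^i}u_j\in Y_{j-1}$. Moreover, $\Sigma^{-1}QU$ is unstable because squares are decomposable. We obtain surjections
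\[
\Sigma W_j\longrightarrow Y_j/Y_{j-1}\longrightarrow X_j/X_{j-1}
\]
for $0\leq j<n$. The composite is an isomorphism by Theorem \ref{thm:PW}, so both maps are isomorphisms. Therefore $QU\to QC$ is injective.

Choose algebra generators of $U$ that lift a basis of $QU$. Their images are independent in $QC$, so they belong to a set of polynomial generators of $C$. They are thus algebraically independent, and $\psi$ is injective.
\end{proof}

\begin{cor}\label{cor:small}
The group $\Thom(\A(1))$ is isomorphic to $\Pic(S)/2$. The group $\Thom(\A(2))$ is isomorphic to the group of units of $\Ch^*(S)/\Ch^{\geq3}(S)$.
\end{cor}

\begin{proof}
We have $W_0=F(0)$ and $W_1=F(1)$, and the free unstable algebra on a class of degree $m$ has indecomposables $\Sigma F(m-1)$. The last step of the previous proof therefore shows that $C(1)$ is the free unstable algebra on $c_1$, and that $C(2)$ is the free unstable algebra on $c_1$ and $c_2$. The group law is given by the Whitney sum formula.
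\end{proof}

\begin{ex}
A virtual vector bundle on $S$ determines a map $C\to\Ch^*(S)$, and hence a Thom module. On $\mathbb P^m$ with $m\geq2^{n-1}$, the Thom module of $\mathcal O(1)$ has order exactly $2^n$ over $\A(n)$. Indeed, the total Chern class of the sum of $2^j$ copies of $\mathcal O(1)$ is $1+h^{2^j}$, where $h$ is the hyperplane class.
\end{ex}

\begin{ex}
Let $S=(\mathbb P^1)^4$, let $x\in\Ch^4(S)$ be the class of a rational point, and let $n\geq3$. The element $1+x\xi_1^4$ of $\A(n)_*$ is grouplike. It gives a Thom module with $\Sq^2u=\Sq^4u=0$ and $\Sq^8u=xu$.

This module does not come from a virtual bundle. The group $K_0(S)$ is generated by line bundles, so the integral Newton class
\[
c_1^4-4c_1^2c_2+4c_1c_3+2c_2^2-4c_4
\]
of any virtual bundle is divisible by $24$. If $c_1$ and $c_2$ are even, then reducing modulo $8$ shows that $c_4$ is even.
\end{ex}

\section{The Picard group of $B$}

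\begin{thm}\label{thm:main}
Let $S$ be a connected quasi-compact and quasi-separated $\Z[1/2]$-scheme, and let $B$ be a finite sub-Hopf algebra of the Steenrod algebra over $S$. The torsion subgroup of $\Pic(B)$ is $\Thom(B)$. Every element of $\Pic(B)$ can be written uniquely in the form
\begin{enumerate}
\item $\Sigma^{a,b}T$, if $B$ has rank $2$;
\item $\Sigma^{a,b}\Omega^cJ^d\otimes T$, if $B=\A(1)$;
\item $\Sigma^{a,b}\Omega^c\otimes T$, in all other cases.
\end{enumerate}
Here $a$, $b$, $c$, and $d$ are integers, and $T$ belongs to $\Thom(B)$.
\end{thm}

\begin{proof}
Lemma \ref{lem:joker} and Proposition \ref{pro:fiber} show that $\Pic(\ov B)$ is free abelian, and they give a basis in each case. The basis elements are the reductions of $\Sigma^{1,0}\M_S$, $\Sigma^{0,1}\M_S$, and, where applicable, $\Omega$ and $J$. These modules are invertible by Lemma \ref{lem:invertible}, so they define a section of $V$. The kernel of $V$ is $\Thom(B)$ by Proposition \ref{pro:exact}, and it is torsion by Lemma \ref{lem:torsion}.
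\end{proof}

\begin{cor}
Over any field of characteristic different from $2$, the group $\Pic(B)$ is $\Z^2$ if $B$ has rank $2$, is $\Z^4$ if $B=\A(1)$, and is $\Z^3$ otherwise. Over a connected smooth variety $S$ over such a field,
\begin{align*}
\Pic(\A(1))&\cong\Z^4\oplus\Pic(S)/2,\\
\Pic(\A(n))&\cong\Z^3\oplus\Hom_{\mathcal K}(C(n),\Ch^*(S))\qquad\text{for }n\geq2.
\end{align*}
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:chow}, Proposition \ref{pro:thom}, and Corollary \ref{cor:small}.
\end{proof}

\begin{cor}
The Picard group of $C_2$-equivariant $\A(n)$ is $\Z^2$ for $n=0$, is $\Z^4$ for $n=1$, and is $\Z^3$ for $n\geq2$.
\end{cor}

\begin{proof}
The equivariant coefficient ring $R$ is the sum of $\F[\tau,\rho]$ and the ideal of $\rho$-power torsion, which lies in bidegrees $(s,w)$ with $s\leq0$ and $w\leq-2$. The dual $\Gamma$ of equivariant $\A(n)$ is obtained from the $\R$-motivic $\A(n)_*$ by extending scalars to $R$ \cite{HK01}, \cite{GHIR20}. The torsion ideal is invariant because $\eta_R(\rho)=\rho$ and $\Gamma$ is $R$-free. So Definition \ref{de:finite} is satisfied, and the reduction is $\ov{\A(n)}$.

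The ring $R$ vanishes in bidegrees $(s,w)$ with $s>0$ and $s\geq2w$. Hence $\Gamma_{0,0}=\F$, and $V$ is injective by Proposition \ref{pro:exact}. It is surjective because the generators of $\Pic(\ov{\A(n)})$ lift to $\F[\tau,\rho]$, and hence to $R$.
\end{proof}

\begin{thebibliography}{GHIR20}

\bibitem[AM74]{AM74} J.~F. Adams and H.~R. Margolis, \emph{Sub-Hopf-algebras of the Steenrod algebra}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 45--52.

\bibitem[AP76]{AP76} J.~F. Adams and S.~B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 475--509.

\bibitem[BEH22]{BEH22} T.~Bachmann, E.~Elmanto, and J.~Heller, \emph{Normed motivic spectra and power operations}, arXiv:2210.07150.

\bibitem[BEM25]{BEM25} T.~Bachmann, E.~Elmanto, and M.~Morrow, \emph{$\mathbb A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem[BR17]{BR17} P.~Bhattacharya and N.~Ricka, \emph{The stable Picard group of $\A(2)$}, arXiv:1702.01493.

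\bibitem[CN11]{CN11} J.~F. Carlson and D.~K. Nakano, \emph{Endotrivial modules for finite group schemes}, J. Reine Angew. Math. \textbf{653} (2011), 149--178; arXiv:0906.3145.

\bibitem[CT00]{CT00} J.~F. Carlson and J.~Th\'evenaz, \emph{Torsion endo-trivial modules}, Algebr. Represent. Theory \textbf{3} (2000), 303--335.

\bibitem[Dad78]{Dad78} E.~C. Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. \textbf{108} (1978), 317--346.

\bibitem[GL23]{GL23} X.~Gao and A.~Li, \emph{The stable Picard group of finite Adams Hopf algebroids with an application to the $\R$-motivic Steenrod subalgebra $\A(1)^{\R}$}, arXiv:2306.12527.

\bibitem[GIR18]{GIR18} B.~Gheorghe, D.~C. Isaksen, and N.~Ricka, \emph{The Picard group of motivic $\A_{\C}(1)$}, J. Homotopy Relat. Struct. \textbf{13} (2018), 847--865; arXiv:1606.05191.

\bibitem[GHIR20]{GHIR20} B.~J. Guillou, M.~A. Hill, D.~C. Isaksen, and D.~C. Ravenel, \emph{The cohomology of $C_2$-equivariant $\A(1)$ and the homotopy of $ko_{C_2}$}, Tunis. J. Math. \textbf{2} (2020), 567--632.

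\bibitem[Han85]{Han85} D.~Handel, \emph{Thom modules}, J. Pure Appl. Algebra \textbf{36} (1985), 237--252.

\bibitem[Hov04]{Hov04} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, Contemp. Math. \textbf{346} (2004), 261--304.

\bibitem[HK\O17]{HKO17} M.~Hoyois, S.~Kelly, and P.~A. \O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017), 3813--3849.

\bibitem[HK01]{HK01} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001), 317--399.

\bibitem[PY22]{PY22} J.~Pan and R.~Yan, \emph{The stable Picard group of $\A(n)$}, arXiv:2212.09985.

\bibitem[PW03]{PW03} D.~J. Pengelley and F.~Williams, \emph{Global structure of the mod two symmetric algebra, $H^*(BO;\F)$, over the Steenrod algebra}, Algebr. Geom. Topol. \textbf{3} (2003), 1119--1138.

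\bibitem[Spi18]{Spi18} M.~Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. \textbf{157} (2018).

\bibitem[SFB97]{SFB97} A.~Suslin, E.~M. Friedlander, and C.~P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\bibitem[Voe03]{Voe03} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\end{thebibliography}

\end{document}
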